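\documentclass[journal=jctcce, manuscript=article]{achemso}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,booktabs,braket}
\SectionNumbersOn

\newcommand{\E}{\mathbb{E}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\Pf}{\operatorname{Pf}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\vac}{\varnothing}

\title{Nuclear Forces in Quantum-Classical Auxiliary-Field Quantum Monte Carlo: Correlated Sampling at the Optimal Measurement Cost}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Correlated sampling yields nuclear forces in quantum-classical auxiliary-field quantum Monte Carlo (QC-AFQMC) from a single record of measurements on the trial state. We determine the smallest shot noise that can be guaranteed for these forces and construct a measurement that attains it. Existing protocols have worst-case variance bounds that grow with system size, are controlled only on average, or need exponential post-processing. Our protocol reorders the fermionic modes at random, applies a logarithmic number of parity phase gates, and reads each qubit in an equatorial basis. For $\eta$ electrons in $n$ spin orbitals and any $0<\xi\le1$, it uses $O(n\log(n/\xi))$ Clifford gates, no ancillas, and $O(\sqrt{\eta}/\xi)$ Pfaffians per shot and walker. For every real trial state and every normalized target, the overlap variance per shot is at most $1+\xi$. The asymptotic variance per shot of each force component is at most $(1+\xi)\|g\|^2$, where $g$ is the gradient of that force with respect to the trial vector; for complex trial states the factor is $2+\xi$. The constants 1 and 2 are optimal among unbiased single-copy protocols, and no measurement on the same copies has a Cram\'er--Rao limit below $\|g\|^2/2$. In contrast, we prove that matchgate shadows incur a factor of order at least $\sqrt n$ for every trial state, and that a fixed equatorial readout can incur an exponential factor. All results are analytical and assume noiseless circuits.
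\end{abstract}

\section{Introduction}

Equilibrium structures, transition states and reaction paths are all located by following nuclear forces, and these forces are hardest to obtain where bonds stretch and several configurations compete. Phaseless auxiliary-field quantum Monte Carlo (AFQMC) can treat this regime at polynomial cost when it has a good trial wavefunction.\cite{Zhang2003,Motta2018} In its quantum-classical form (QC-AFQMC), a quantum computer prepares and measures the trial state, and the classical random walk draws every overlap it needs from the stored record.\cite{Huggins2022}

Forces are more demanding than energies because a finite difference divides statistical error by a small displacement. Classical AFQMC handles this with correlated sampling\cite{Shee2017} or automatic differentiation.\cite{Kurian2026} Goings et al.\cite{Goings2025} brought correlated sampling to QC-AFQMC by sharing random numbers, orbitals, Cholesky pivots and one set of matchgate shadows among the displaced geometries. Their evidence for the resulting noise cancellation is numerical. It leaves open how many shots a force requires and whether another measurement could do better.

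The choice of measurement has been studied mainly for individual overlaps.\cite{Kiser2024} Consider $\eta$ electrons in $n$ spin orbitals. Clifford shadows have constant variance, but their known post-processing for Slater determinants takes exponential time.\cite{Huang2020,Huggins2022} Matchgate shadows can be processed efficiently, with a variance bound that grows numerically as $\sqrt n\log n$.\cite{Wan2023,Nappi2026a} Orbital-rotation shadows\cite{Low2022,West2026} have proven worst-case variances of $4\eta+3$ with ancillas\cite{Zhao2026} and $O(\eta\log\eta)$ without them.\cite{Nappi2026b} The closest precedent for our work is the Equinox protocol of Fitzpatrick et al.\cite{Fitzpatrick2026} It reads a superposition of the vacuum and the trial state in a fixed equatorial basis and evaluates one Pfaffian per shot. Its second moment, \emph{averaged} over trial and target states, takes the optimal value of 4, or 1 for real states.

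An average does not control forces. Their error is governed by a particular superposition of walkers and excited walkers that is strongly correlated with the trial state. We show below that a fixed readout can have exponentially large variance on such a vector. A guarantee for forces must therefore cover every target vector.

In this work, we obtain such a guarantee by adding two ingredients to the equatorial readout: (1) a random reordering of the fermionic modes, which lowers the worst-case variance from exponential to $O(\sqrt\eta)$ while keeping a single Pfaffian, and (2) random parity phase gates, each of which halves the remaining excess variance and doubles the number of Pfaffians. To our knowledge, this is the first protocol for Slater determinant overlaps that combines a size-independent worst-case variance with polynomial post-processing. We then derive force error bounds that stay finite as the displacement vanishes, prove matching lower bounds, and establish separations from both matchgate shadows and the fixed readout.

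\section{Theory}

The analysis treats the measurement record as a random trial vector. We first bound the fluctuations of this vector in every direction and then carry them through to the forces.

\subsection{QC-AFQMC with a Measured Trial State}

Let $\ket S$ be the Jordan--Wigner basis state with occupied modes $S\subseteq\{1,\dots,n\}$, and let $\ket\vac$ be the vacuum. The normalized trial state $\ket\Psi=\sum_{|S|=\eta}\Psi_S\ket S$, with $1\le\eta<n$, lies in a space of dimension $D=\binom n\eta$. We write $\kappa=\min(\eta,n-\eta)$. As in Refs.~\citenum{Huggins2022} and \citenum{Wan2023}, each shot consumes one copy of
\begin{equation}
\ket\Theta=\frac{\ket\vac+\ket\Psi}{\sqrt2}.
\end{equation}

A weighted walker population $\ket\Phi$ gives the mixed energy and the force
\begin{equation}
E=\frac{\braket{\Psi|PH|\Phi}}{\braket{\Psi|P|\Phi}},\qquad
F_i=-\re\frac{E_+-E_-}{2\delta},
\label{eq:force}
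\end{equation}
where $\pm$ refers to the geometries $\mathbf R\pm\delta\mathbf e_i$. The map $P$ projects onto filled core and empty virtual orbitals and returns the active-space vector. It takes a walker to a multiple of an active-space determinant,\cite{Goings2025} and it is the identity when all orbitals are active. Thus $n$ and $\eta$ always refer to the active space.

We adopt the correlated sampling scheme of Ref.~\citenum{Goings2025}, in which the same coefficients $\Psi_S$ are used in the aligned orbitals of both geometries. Only the measurement changes. Each shot produces a vector $\hat\psi$, called a snapshot, and the mean $\hat\Psi$ of $N_s$ independent snapshots replaces $\Psi$ in the calculation.

\subsection{Overlaps via Reordered Equatorial Measurements}

\subsubsection{Measurement Protocol}

The protocol has one integer parameter $r\ge0$. Each shot consists of three steps, with fresh random choices.

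\begin{enumerate}
\item \textit{Random Mode Order.} Draw a uniform permutation $\pi$ of the modes. Multiply $\ket S$ by the fermionic reordering sign $s_\pi(S)$, which is $-1$ raised to the number of pairs $p<q$ in $S$ with $\pi(p)>\pi(q)$.

\item \textit{Random Parity Phases.} Draw independent uniform subsets $A_1,\dots,A_r$ of the modes. Multiply $\ket S$ by $\prod_l(-i)^{S\cdot A_l}$, where $S\cdot A\in\{0,1\}$ is the parity of $|S\cap A|$.

\item \textit{Equatorial Readout.} Measure each qubit in the $\sigma^x$ or $\sigma^y$ basis, chosen by a fair coin. Record the number $z_p\in\{\pm1,\pm i\}$ for which $(\ket0+z_p\ket1)/\sqrt2$ was observed.
\end{enumerate}

With $z^S=\prod_{p\in S}z_p$, the snapshot is
\begin{equation}
\ket{\hat\psi}=2\ket u,\qquad
\ket u=\sum_{|S|=\eta}u_S\ket S,\qquad
u_S=z^S s_\pi(S)\prod_{l=1}^r i^{S\cdot A_l}.
\label{eq:snapshot}
\end{equation}
The first two steps leave the vacuum unchanged, so the outcome $z$ has probability $4^{-n}|1+\braket{u|\Psi}|^2/2$. For any function $f$ of the shot, therefore,
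\begin{equation}
\E[f]=\tfrac12\,\E_0\!\left[f\,|1+\braket{u|\Psi}|^2\right],
\label{eq:born}
\end{equation}
where $\E_0$ averages over $\pi$, the $A_l$, and a \emph{uniform} $z$.

The uniform average obeys a selection rule. A product of $j$ components of $u$ and $k$ components of $\bar u$ survives only if the exponent of every $z_p$ is a multiple of four. For $j,k\le3$ each exponent must then be zero. The exponents sum to $(j-k)\eta$, so all such moments with $j\ne k$ vanish. The same rule gives $\E_0\ket u\!\bra u=I$. Expanding Eq.~\ref{eq:born}, we find for every $\eta$-electron vector $\chi$ that
\begin{gather}
\E\,\hat\psi=\Psi,\qquad \E\!\left[\braket{\hat\psi|\chi}^2\right]=0,
\label{eq:mean}\\
\E\,|\braket{\hat\psi|\chi}|^2=2\|\chi\|^2+2\braket{\chi\otimes\Psi|M_r|\chi\otimes\Psi},\qquad
M_r=\E_0\!\left[(\ket u\!\bra u)^{\otimes2}\right].
\label{eq:second}
\end{gather}
The snapshot is unbiased, and its variance is determined by the positive operator $M_r$.

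\subsubsection{Variance Reduction through Reordering}

The matrix element of $M_r$ between $\ket{S,T}$ and $\ket{S',T'}$ is $\E_0[u_Su_T\bar u_{S'}\bar u_{T'}]$. By the selection rule, it vanishes unless the two pairs have the same intersection $C$ and the same symmetric difference $\Delta$. Hence $M_r$ is block diagonal. In a block with $|\Delta|=2d$, where $d\le\kappa$, the basis states are labeled by subsets $X\subseteq\Delta$ of size $d$:
\begin{equation}
S=C\cup X,\qquad T=C\cup(\Delta\setminus X).
\end{equation}
The factor $z^Sz^T$ is constant within a block and cancels.

Consider first $r=0$, and count the inversions that contribute to $s_\pi(S)s_\pi(T)$. An inverted pair inside $C$ is counted twice. An inverted pair joining $C$ to $\Delta$ is counted once, whatever $X$ is. An inverted pair inside $\Delta$ is counted once unless it is split, meaning that it has one member $p\in X$ and one member $q\in\Delta\setminus X$. Up to a sign independent of $X$, the product is therefore $-1$ raised to the number of inverted split pairs.

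A split pair is inverted when $q$ precedes $p$ in exactly one of the two orders, the original one and the one given by $\pi$. In either order, rank the elements of $\Delta$ from $1$ to $2d$. The number of split pairs in which $q$ precedes $p$ is then $\sum_{p\in X}\operatorname{rank}(p)-d(d+1)/2$. If $B_0$ and $B_\pi$ are the sets of elements with odd rank in the two orders, it follows that
\begin{equation}
s_\pi(S)s_\pi(T)=\pm\,t_{B_\pi}(X),\qquad t_B(X)=(-1)^{|X\cap B|+|X\cap B_0|},
\end{equation}
with an overall sign that does not depend on $X$.

For uniform $\pi$, the set $B_\pi$ is a uniform $d$-element subset of $\Delta$. Adding the positive terms from subsets of all other sizes bounds the block:
\begin{equation}
M_0\big|_{C,\Delta}
=\binom{2d}{d}^{-1}\sum_{|B|=d}\ket{t_B}\!\bra{t_B}
\;\le\;\binom{2d}{d}^{-1}\sum_{B\subseteq\Delta}\ket{t_B}\!\bra{t_B}
=K_d\,I,\qquad K_d=\frac{4^d}{\binom{2d}{d}}.
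\end{equation}
The last equality is the orthogonality relation $\sum_Bt_B(X)t_B(X')=4^d\delta_{XX'}$. We have $K_0=1$ and $K_1=2$, and for $d\ge1$ the ratio $K_{d+1}/K_d=(2d+2)/(2d+1)$ lies between $1$ and $\sqrt{(d+1)/d}$. Consequently,
\begin{equation}
0\le M_0\le K_\kappa I\le2\sqrt\kappa\,I.
\label{eq:M0}
\end{equation}
Reordering alone thus limits the variance to $O(\sqrt\kappa)$ for every trial state and target.

\subsubsection{Variance Reduction through Parity Phases}

Now let $r>0$. If $X'=X$ or $X'=\Delta\setminus X$, then $\{S',T'\}=\{S,T\}$ and the matrix element equals $1$ for every $r$. These are exactly the nonzero entries of $I+\mathrm{SWAP}-\Pi$, where $\Pi=\sum_S\ket{S,S}\!\bra{S,S}$.

For any other $X'$ in the block, each subset $A$ contributes an independent factor
\begin{equation}
i^{\,S\cdot A+T\cdot A-S'\cdot A-T'\cdot A}=
\begin{cases}
1,&\Delta\cdot A=1,\\
(-1)^{(X\triangle X')\cdot A},&\Delta\cdot A=0.
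\end{cases}
\end{equation}
In the first case, exactly one member of each pair has odd parity. In the second, the two members of each pair have equal parity. Since $X\triangle X'$ is a nonempty proper subset of $\Delta$, the bits $\Delta\cdot A$ and $(X\triangle X')\cdot A$ are independent and uniform. The factor therefore averages to $1/2$, which gives the exact identity
\begin{equation}
M_r=2^{-r}M_0+(1-2^{-r})(I+\mathrm{SWAP}-\Pi).
\label{eq:Mr}
\end{equation}

The limit $r\to\infty$ is the known fourth moment of random equatorial stabilizer states,\cite{Bravyi2019,Park2023} for which no efficient evaluation of determinant overlaps is known. Equation~\ref{eq:M0} shows that a logarithmic $r$ already comes close enough to this limit. For a tolerance $0<\xi\le1$, we set
\begin{equation}
r=\left\lceil\log_2\frac{2\sqrt\kappa}{\xi}\right\rceil,
\qquad\text{so that}\qquad 2^{-r}\|M_0\|\le\xi,\quad 2^r<\frac{4\sqrt\kappa}{\xi}.
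\label{eq:r}
\end{equation}
Since $\Pi\ge0$, Eq.~\ref{eq:Mr} then yields
\begin{equation}
\braket{\chi\otimes\Psi|M_r|\chi\otimes\Psi}\le(1+\xi)\|\chi\|^2+|\braket{\Psi|\chi}|^2.
\label{eq:fourth}
\end{equation}
Inserting this in Eq.~\ref{eq:second} and subtracting the squared modulus of the mean, we obtain, for every $\Psi$ and $\chi$,
\begin{equation}
\Var\braket{\hat\psi|\chi}\le(4+2\xi)\|\chi\|^2+|\braket{\Psi|\chi}|^2\le(5+2\xi)\|\chi\|^2.
\label{eq:complex}
\end{equation}

\subsubsection{Real Trial States}

Molecular trial states usually have real coefficients. Reference~\citenum{Fitzpatrick2026} showed that this lowers the average cost fourfold, and the same gain is available in the worst case.

Draw $\pi$ and the $A_l$ as before, together with a uniform $y\in\{1,i\}^n$. Multiply each basis state $\ket S$ by $\re u_S+\im u_S$, evaluated at $z=y$. This number is $\pm1$, and it is $+1$ for the vacuum. Then measure every qubit in the $\sigma^x$ basis, with outcomes $x_p=\pm1$, and set $z_p=x_py_p$. The snapshot is now
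\begin{equation}
\ket{\hat\psi}=\ket v,\qquad v_S=\re u_S+\im u_S=\frac{e^{-i\pi/4}u_S+e^{i\pi/4}\bar u_S}{\sqrt2}.
\label{eq:v}
\end{equation}
Uniform $x$ and $y$ give a uniform $z$, so Eq.~\ref{eq:born} holds with $v$ in place of $u$. By the selection rule, the first and third moments of $v$ vanish under $\E_0$, and $\E_0\ket v\!\bra v=I$. For real $\Psi$ and $\chi$, this gives
\begin{equation}
\E\,v=\Psi,\qquad \E\!\left[\braket{v|\chi}^2\right]=\tfrac12\left(\|\chi\|^2+\Omega\right),\qquad
\Omega=\E_0\!\left[\braket{v|\chi}^2\braket{v|\Psi}^2\right].
\end{equation}

We expand $\Omega$ using Eq.~\ref{eq:v}. Terms with three factors of $u$ and one of $\bar u$, or the reverse, vanish. A product of four components of $u$ survives only when all four labels coincide. It then equals $1$ and carries the prefactor $e^{-i\pi}=-1$, and the same holds for its conjugate. Hence
\begin{equation}
\Omega=\braket{\chi\otimes\Psi|M_r|\chi\otimes\Psi}
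+\tfrac12\braket{\Psi\otimes\Psi|M_r|\chi\otimes\chi}
-\tfrac12\sum_S\chi_S^2\Psi_S^2.
\end{equation}
Equation~\ref{eq:fourth} bounds the first matrix element. By Eqs.~\ref{eq:Mr} and \ref{eq:r}, the second is at most $\xi\|\chi\|^2+2\braket{\Psi|\chi}^2$. Thus $\Omega\le(1+\tfrac32\xi)\|\chi\|^2+2\braket{\Psi|\chi}^2$, and subtracting the squared mean leaves
\begin{equation}
\Var\braket{\hat\psi|\chi}\le(1+\xi)\|\chi\|^2\qquad\text{(real trial state)}.
\label{eq:real}
\end{equation}
Because $v$ is real, the variances from the real and imaginary parts of a complex target add. Equation~\ref{eq:real} therefore holds for complex $\chi$ as well.

\subsection{Forces via a Shared Measurement Record}

We treat the two protocols together by setting $(\beta,V)=(1,1+\xi)$ for the real protocol and $(\beta,V)=(2,5+2\xi)$ for the complex one. The error $e=\hat\Psi-\Psi$ of a record of $N_s$ shots satisfies $\E|\braket{e|\chi}|^2\le V\|\chi\|^2/N_s$ for every fixed $\chi$. Since $\chi$ may be an entire walker population, this bound includes all covariances caused by reusing the record.

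\subsubsection{Fixed Walker Populations}

Suppose first that the populations $\Phi_\pm$ are independent of the record. This covers free projection, as well as walks guided by a classical trial state or by a separate record. Define
\begin{equation}
a_\pm=\frac{P\Phi_\pm}{\braket{\Psi|P|\Phi_\pm}},\qquad
\rho_\pm=\frac{P(H_\pm-E_\pm)\Phi_\pm}{\braket{\Psi|P|\Phi_\pm}},
\end{equation}
where $E_\pm$ are the mixed energies for the exact trial vector. Then $\braket{\Psi|a_\pm}=1$ and $\braket{\Psi|\rho_\pm}=0$. Substituting $\hat\Psi$ for $\Psi$ changes each energy by exactly $\braket{e|\rho_\pm}/w_\pm$, where $w_\pm=1+\braket{e|a_\pm}$. In terms of
\begin{equation}
g=-\frac{\rho_+-\rho_-}{2\delta},\qquad \rho_0=\frac{\rho_++\rho_-}{2},\qquad a'=\frac{a_+-a_-}{2\delta},
\label{eq:g}
\end{equation}
placing the two changes over a common denominator gives
\begin{equation}
\hat F_i-F_i=\re\left[\frac{\braket{e|g}}{2}\left(\frac1{w_+}+\frac1{w_-}\right)+\frac{\braket{e|\rho_0}\braket{e|a'}}{w_+w_-}\right].
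\label{eq:exact}
\end{equation}
The factor $1/\delta$ now appears only in the difference quotients $g$ and $a'$. These stay bounded as $\delta\to0$ whenever the Hamiltonian and the population are differentiable in $\mathbf R$.

Take a batch of $N_b$ shots and let $s^2=20V/N_b$. By Chebyshev's inequality, $|\braket{e|\chi}|\le s\|\chi\|$ holds for all five vectors $g,\rho_0,a',a_+,a_-$ with probability at least $3/4$. If $s\|a_\pm\|\le1/2$, then $|w_\pm|\ge1/2$ on this event, and Eq.~\ref{eq:exact} gives $|\hat F_i-F_i|\le2s\|g\|+4s^2\|\rho_0\|\|a'\|$. This error is at most $\epsilon$ when
\begin{equation}
N_b\ge80\,V\max\left\{\frac{4\|g\|^2}{\epsilon^2},\ \frac{2\|\rho_0\|\|a'\|}{\epsilon},\ \|a_+\|^2,\ \|a_-\|^2\right\}.
\label{eq:finite}
\end{equation}
By Hoeffding's inequality, the median of $m$ independent batch forces has error above $\epsilon$ with probability at most $\exp(-m/8)$. If Eq.~\ref{eq:finite} holds for each of $N_F$ force components, a single record of
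\begin{equation}
N_s=N_b\left\lceil8\ln(N_F/\alpha)\right\rceil
\end{equation}
shots therefore determines all of them to within $\epsilon$ with probability at least $1-\alpha$. This count has no explicit dependence on the numbers of orbitals, electrons or walkers.

\subsubsection{Phaseless Propagation}

In the full algorithm of Ref.~\citenum{Goings2025}, the record also steers the walkers through the force bias and the phaseless constraint. Once the classical random numbers are fixed, the entire calculation is a deterministic function $F_i(\Psi)$. We assume that this function is differentiable at the true trial vector. This holds if no overlap in the noiseless run vanishes and every branch decision (phaseless cutoff, weight cap, population control) is unchanged under small changes of $\Psi$, since the calculation is then locally a composition of smooth maps. The argument applies equally to the Monte Carlo average of the force, whenever that average is differentiable.

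Define the sensitivity vector $g$ by
\begin{equation}
F_i(\Psi+e)=F_i(\Psi)+\re\braket{e|g}+o(\|e\|).
\label{eq:sensitivity}
\end{equation}
It includes the response of the walk, and it reduces to Eq.~\ref{eq:g} for fixed populations. The algorithm uses only ratios of overlaps, so $F_i$ is unchanged when $\Psi$ is multiplied by a nonzero complex number. Taking $e$ along $\Psi$ and along $i\Psi$ shows that $\braket{\Psi|g}=0$. For the real protocol $e$ is real, and we replace $g$ by its real part.

By the central limit theorem, $\sqrt{N_s}\,e$ converges in distribution, so the remainder in Eq.~\ref{eq:sensitivity} vanishes in probability after multiplication by $\sqrt{N_s}$. The leading term is a mean of independent variables with variance $\sigma_i^2=\Var\re\braket{\hat\psi|g}$. For the real protocol, Eq.~\ref{eq:real} bounds this directly. For the complex protocol, Eq.~\ref{eq:mean} gives $\sigma_i^2=\tfrac12\E|\braket{\hat\psi|g}|^2$, and Eq.~\ref{eq:complex} applies with zero overlap. We arrive at the main result:
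\begin{equation}
\sqrt{N_s}\,(\hat F_i-F_i)\ \longrightarrow\ \mathcal N(0,\sigma_i^2),\qquad
\sigma_i^2\le(\beta+\xi)\|g\|^2.
\label{eq:main}
\end{equation}
It holds for every force component, each with its own $g$, from the same record. If the energy is twice continuously differentiable in $(\mathbf R,\Psi)$, then $g$ has a finite limit as $\delta\to0$, and Eq.~\ref{eq:main} also covers forces obtained by automatic differentiation.

\subsection{Limits on Other Measurement Schemes}

Two lower bounds show that Eq.~\ref{eq:main} is essentially optimal. The first allows any measurement on $N_s$ copies of $\ket\Theta$, including a collective one designed for a single force component. Along the family $\Psi_t=\Psi\cos t+(g/\|g\|)\sin t$, the force has slope $\|g\|$ at $t=0$. The quantum Fisher information per copy is $4(\|\dot\Theta\|^2-|\braket{\Theta|\dot\Theta}|^2)=2$. The quantum Cram\'er--Rao inequality\cite{Braunstein1994} states that the variance of a locally unbiased estimator is at least the squared slope divided by the total information, so
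\begin{equation}
N_s\Var\hat F_i\ge\tfrac12\|g\|^2.
\label{eq:crb}
\end{equation}
For a real trial state, our single record is thus within a factor $2(1+\xi)$ of the limit for a measurement tailored to each component.

The second bound shows that the constant $\beta$ is sharp for a record that must serve arbitrary targets. It adapts the Cauchy--Schwarz argument of Ref.~\citenum{Fitzpatrick2026} to general measurements and to targets orthogonal to the trial state. Consider any single-copy measurement whose outcomes $o$ are assigned snapshots $\hat\psi_o$ that are unbiased for every trial state. We restrict the measurement operators to the vacuum and the $\eta$-electron sector and split them into rank-one terms. These have vectors $\mu_o\ket\vac+\ket{b_o}$, with $\mu_o\ge0$, $\sum_o\mu_o^2=1$ and $\sum_o\|b_o\|^2=D$. In the real case we first take real parts of the operators and snapshots, so that all vectors are real.

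Outcome $o$ has probability $|\mu_o+\braket{b_o|\Psi}|^2/2$. In the unbiasedness condition, we replace $\Psi$ by $e^{i\theta}\Psi$ and extract the coefficient of $e^{i\theta}$. In the real case we take the part that is odd in $\Psi$. The result is
\begin{equation}
\sum_o\mu_o\ket{\hat\psi_o}\!\bra{b_o}=\beta I.
\label{eq:unbiased}
\end{equation}

Now let $(\Psi,g)$ be a uniformly random orthonormal pair, and denote its average by an overbar. At fixed $\Psi$, the average of $|\braket{\hat\psi_o|g}|^2$ is $(\|\hat\psi_o\|^2-|\braket{\hat\psi_o|\Psi}|^2)/(D-1)$. A component of a random unit vector has second absolute moment $1/D$ and fourth absolute moment at most $3/[D(D+2)]$. The Cauchy--Schwarz inequality then gives
\begin{equation}
\overline{|\braket{\hat\psi_o|g}|^2|\braket{b_o|\Psi}|^2}
\ge\frac{\|\hat\psi_o\|^2\|b_o\|^2}{D-1}\left(\frac1D-\frac{3}{D(D+2)}\right)
=\frac{\|\hat\psi_o\|^2\|b_o\|^2}{D(D+2)}.
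\end{equation}
The part of the outcome probability that is odd in $\Psi$ averages to zero, so
\begin{equation}
\overline{\E|\braket{\hat\psi|g}|^2}\ge\frac1D\sum_oq_o\|\hat\psi_o\|^2,\qquad
q_o=\frac12\left(\mu_o^2+\frac{\|b_o\|^2}{D+2}\right).
\label{eq:avg}
\end{equation}
Here $\sum_oq_o\le1$ and $\mu_o\|b_o\|\le\sqrt{D+2}\,q_o$. The trace of Eq.~\ref{eq:unbiased} therefore implies
\begin{equation}
\beta D\le\sqrt{D+2}\,\sum_oq_o\|\hat\psi_o\|\le\sqrt{D+2}\,\Big(\sum_oq_o\|\hat\psi_o\|^2\Big)^{1/2},
\end{equation}
and the right side of Eq.~\ref{eq:avg} is at least $\beta^2D/(D+2)$. Taking the real part of the estimator divides this average by $\beta$, because in the complex case $g$ has a uniform phase. The estimator has mean zero, so
\begin{equation}
\sup_{\Psi,\ g\perp\Psi}\frac{\Var\re\braket{\hat\psi|g}}{\|g\|^2}\ge\beta\,\frac{D}{D+2}.
\label{eq:minimax}
\end{equation}
No such protocol, however expensive its circuits or post-processing, can guarantee a constant below $\beta$ for all system sizes and directions $g$.

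\section{Methodology}

It remains to show that the protocol is efficient. This section constructs (1) the measurement circuits and (2) the classical evaluation of overlaps and their derivatives.

\subsection{Measurement Circuits}

All of the added operations are diagonal Clifford unitaries, so no qubits need to be moved. We count gates assuming all-to-all connectivity.

The sign $s_\pi$ is applied recursively, in the manner of known fermionic routing circuits.\cite{Maskara2025} Split a block of $m$ consecutive modes into a left part of size $\lceil m/2\rceil$ and a right part of size $\lfloor m/2\rfloor$. A CNOT ladder through the right part, taken in the order $\pi$, stores all of its prefix parities. For each left mode $p$, one CZ gate couples $p$ to the parity of those right modes $q$ with $\pi(q)<\pi(p)$, if there are any. The ladder is then undone. This accounts for all inversions between the two parts using at most $3m/2$ gates, and we repeat the construction within each part.

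A parity phase requires a CNOT ladder over $A_l$, one phase gate, and the inverse ladder. The complex protocol therefore uses at most
\begin{equation}
\tfrac32\,n\lceil\log_2n\rceil+2nr
\end{equation}
two-qubit gates and no ancillas.

For the real protocol, let $Y=\{p:y_p=i\}$ and $k=|S\cap Y|+\sum_lS\cdot A_l$. Since $\re i^k+\im i^k=(-1)^{\binom k2}$, the required sign is $s_\pi(S)(-1)^{\binom k2}$, where
\begin{equation}
\binom k2\equiv\binom{|S\cap Y|}{2}+\sum_{l=1}^r(S\cdot A_l)\,\big(S\cdot(Y\triangle A_1\triangle\cdots\triangle A_{l-1})\big)\pmod2.
\end{equation}
The first term couples each qubit of $Y$ to the parity of those before it, and one ladder interleaved with CZ gates implements it. Each remaining term is a product of two parities and takes $O(n)$ gates. The total is again $O(n\log(n/\xi))$.

\subsection{Overlap Evaluation with Pfaffians}

A walker with $n\times\eta$ orbital matrix $W$ has coefficients $\phi_S=\det W_S$, where $W_S$ contains the rows in $S$. For even $\eta$, the minor summation formula\cite{Stembridge1990} states that
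\begin{equation}
\sum_{|S|=\eta}\det W_S=\Pf(W^T\Lambda W),\qquad\Lambda_{pq}=\operatorname{sgn}(q-p).
\end{equation}
For odd $\eta$, we replace $W$ by $W\oplus1$, which has the same nonzero maximal minors. This formula is also the basis of the estimator in Ref.~\citenum{Fitzpatrick2026}.

Both of our additions preserve this structure. Sorting the rows of $W$ into the order $\pi$ multiplies each minor by $s_\pi(S)$. As in simulations that expand non-Gaussian gates in Gaussian ones,\cite{Reardon2024} each parity phase splits into two terms:
\begin{equation}
(-i)^{S\cdot A}=\frac{1-i}{2}+\frac{1+i}{2}\,(-1)^{|S\cap A|}.
\end{equation}
For $J\subseteq\{1,\dots,r\}$, form $W^{(J)}$ by multiplying row $p$ by $\bar z_p$, changing its sign once for each $l\in J$ with $p\in A_l$, and sorting the rows into the order $\pi$. Then
\begin{equation}
\braket{u|\phi}=\sum_J\left(\frac{1-i}{2}\right)^{r-|J|}\left(\frac{1+i}{2}\right)^{|J|}\Pf\!\left(W^{(J)T}\Lambda W^{(J)}\right).
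\label{eq:pfaffian}
\end{equation}
The real snapshot also requires $\braket{\bar u|\phi}$, which follows by conjugating $z$ and the scalar coefficients. Each shot thus needs at most $2^{r+1}<8\sqrt\kappa/\xi$ Pfaffians. Multiplication by $\Lambda$ takes $O(n\eta)$ operations using running sums, so each term costs $O(n\eta^2)$.

Force biases and local energies are first and second derivatives of the overlap under $W\to e^{\lambda L}W$, where $L$ is a one-body matrix such as a Cholesky vector. They follow by applying the usual Pfaffian derivative formulas\cite{Zhao2025} to each term of Eq.~\ref{eq:pfaffian}.

\section{Results and Discussion}

The comparisons in this section follow from the derivations above and from published bounds. No simulations or hardware experiments were performed.

\subsection{Comparison with Existing Measurement Protocols}

Table~\ref{tab:compare} collects the worst-case guarantees. Among the protocols with polynomial post-processing, only the present one has a bounded variance. At fixed $\xi$, its total classical work for an overlap with error $\epsilon$ is $O(\sqrt\kappa\,n\eta^2/\epsilon^2)$. This also improves on the corresponding guarantees of $O(n^{3.5}\log n/\epsilon^2)$ for matchgate shadows and $O(n\eta^3/\epsilon^2)$ for orbital-rotation shadows.

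\begin{table}[htbp]
\centering
\caption{Worst-case variance and classical cost per shot for the overlap with a normalized Slater determinant. The bounds in the last two rows hold for any normalized target.}
\label{tab:compare}
\small
\begin{tabular}{@{}lll@{}}
\toprule
\textbf{Protocol} & \textbf{Variance} & \textbf{Classical cost}\\
\midrule
Clifford shadows\cite{Huggins2022} & $O(1)$ & exponential\\
Matchgate shadows\cite{Wan2023,Nappi2026a} & $O(\sqrt n\log n)$ (numerical scaling) & $O(n^3)$\\
Orbital rotations, $\eta$ ancillas\cite{Zhao2026} & $\le4\eta+3$ & $O(n\eta^2)$\\
Orbital rotations, no ancillas\cite{Nappi2026b} & $O(\eta\log\eta)$ & $O(n\eta^2)$\\
Fixed equatorial readout\cite{Fitzpatrick2026} & exponential (Section~\ref{sec:spectator}) & $O(n\eta^2)$\\
This work, complex trial & $\le5+2\xi$ & $O(\sqrt\kappa\,n\eta^2/\xi)$\\
This work, real trial & $\le1+\xi$ & $O(\sqrt\kappa\,n\eta^2/\xi)$\\
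\bottomrule
\end{tabular}
\end{table}

The gain over the measurement used in Ref.~\citenum{Goings2025} holds for actual variances as well as for upper bounds. In the Supporting Information we prove that, for even $\eta$, the standard matchgate estimator has
\begin{equation}
\sigma_i^2\ge\frac{\sqrt n}{84}\,\|g\|^2
\label{eq:matchgate}
\end{equation}
for every trial state and every force component. The constant is not optimized, and the growth agrees with the averages computed in Ref.~\citenum{Fitzpatrick2026}. Comparison with Eq.~\ref{eq:main} shows that the saving in shots grows at least in proportion to $\sqrt n$.

\subsection{Nuclear Forces in the Presence of Spectator Bonds}
\label{sec:spectator}

A simple molecular model shows why the worst case matters. Consider $\ell$ noninteracting H$_2$ molecules in a minimal basis, each described by the pair state
\begin{equation}
\ket\psi=\cos\theta\ket{1100}-\sin\theta\ket{0011},\qquad0<\theta<\pi/4,
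\end{equation}
with the bonding spin orbitals listed first. The trial state is $\Psi=\psi^{\otimes\ell}$, and we compute the force that stretches the first molecule. Let $\psi$ be the exact ground state of each spectator, and take fixed populations $\Phi_\pm=\varphi_\pm\otimes\psi^{\otimes(\ell-1)}$. Here $\varphi_\pm$ are real, incompletely projected combinations of the same two configurations.

The spectators factor out of every vector in Eq.~\ref{eq:finite}, so none of the norms there depends on $\ell$. Orthogonality to $\Psi$ makes $g$ proportional to $\psi^\perp\otimes\psi^{\otimes(\ell-1)}$, where $\ket{\psi^\perp}=\sin\theta\ket{1100}+\cos\theta\ket{0011}$.

For the fixed $\sigma^x$ readout, the real estimator of Ref.~\citenum{Fitzpatrick2026} has second moment $\tfrac12+\tfrac12\,2^n\sum_xp_x(\Psi)p_x(\chi)$ for a unit target $\chi$, where $p_x$ denotes the outcome probability in the given state. On one molecule, $16p_x(\psi)=1-t\sin2\theta$ and $16p_x(\psi^\perp)=1+t\sin2\theta$, with $t=x_1x_2x_3x_4$. The sum factorizes over molecules, and the force variance per shot is
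\begin{equation}
\sigma_i^2=\tfrac12\left[1+\cos^22\theta\,(1+\sin^22\theta)^{\ell-1}\right]\|g\|^2.
\end{equation}
The noise grows exponentially with the number of molecules, although the spectators have no effect on the force. For stretched bonds with $\tan\theta=1/2$, the prefactor is about 16 at $\ell=10$ and about 2200 at $\ell=20$. Our prefactor is at most $1+\xi$ for every $\ell$. At $\ell=20$, the choice $r=5$ keeps it below $1.4$ with 64 Pfaffians per shot.

\subsection{Scope of the Guarantees}

Our bounds concern quantum shot noise. They leave unchanged the Monte Carlo error, the phaseless bias, and the approximation of holding the trial coefficients fixed under displacement. Equation~\ref{eq:finite} is a finite-sample statement for populations independent of the record. Equation~\ref{eq:main} includes feedback on the walk but is asymptotic, and we do not bound the number of shots at which this regime begins.

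The norms $\|g\|$ and $\|a_\pm\|$ are properties of the classical calculation. They contain inverse overlaps and can grow rapidly with system size.\cite{Mazzola2022} Equation~\ref{eq:crb} shows that no locally unbiased measurement on copies of $\ket\Theta$ removes the dependence on $\|g\|$. Methods that use prior knowledge of the trial state, or coherent calls to its preparation circuit and its inverse, lie outside that bound.

Finally, the protocol draws a new circuit for each shot and adds entangling gates, whose errors we have not modeled. The fixed readout needs neither, and it may remain preferable for small active spaces on noisy devices.

\section{Conclusion}

We have shown that correlated-sampling forces in QC-AFQMC can be obtained from one measurement record with an asymptotic variance per shot of at most $(1+\xi)\|g\|^2$ for real trial states and $(2+\xi)\|g\|^2$ for complex ones. These constants are optimal among unbiased single-copy protocols, and they are reached with nearly linear gate counts and polynomial post-processing. A random fermionic ordering reduces the worst-case variance to $O(\sqrt\kappa)$, after which a logarithmic number of parity phases removes the remaining growth.

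The underlying bounds hold for arbitrary target vectors, so they also apply to energies, field derivatives and other properties computed from trial overlaps. The main open questions are the behavior of the protocol under gate noise and a finite-sample analysis of the feedback between the record and the phaseless walk.

\section{Supporting Information}

\subsection{Force Variance with Matchgate Shadows}

We prove Eq.~\ref{eq:matchgate} for even $\eta$, using two facts from Ref.~\citenum{Wan2023}. First, the continuous and Clifford matchgate ensembles have the same first three moments, so their estimators have the same first and second moments. Second, the Clifford ensemble measures the pairs of a uniformly random perfect matching of the $2n$ Majorana operators. A Majorana monomial is estimated by zero unless its support is a union of matched pairs. In that event it is estimated by its measured value divided by the probability of the event.

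Let $O_\chi$ be twice the single-shot estimate of $\ket\vac\!\bra\chi$, so that its mean in $\ket\Theta$ is $\braket{\chi|\Psi}$. The continuous ensemble is invariant under orbital rotations. Invariance under a common phase on all orbitals implies that $\E[O_\chi^2]=0$ and that the coherences of $\ket\Theta\!\bra\Theta$ do not contribute to $\E|O_\chi|^2$. For a vacuum input, $\E|O_\chi|^2$ is an invariant quadratic form on the irreducible $\eta$-electron space. By Schur's lemma it equals $4b\|\chi\|^2$ for some constant $b$. The vacuum has weight $1/2$ in $\ket\Theta$, and the trial contribution is nonnegative. For $g\perp\Psi$, therefore,
\begin{equation}
\sigma_i^2=\Var\re O_g=\tfrac12\E|O_g|^2\ge b\|g\|^2.
\end{equation}

To bound $b$, let $\chi$ occupy the first $\eta$ modes. Up to a sign, $\ket\vac\!\bra\chi=2^{-n}\sum_{x\in\{0,1\}^n}\Gamma_x$, where $\Gamma_x$ is a product of one factor per mode. According to the bit $x_p$, this factor is $\gamma_{2p-1}$ or $i\gamma_{2p}$ for $p\le\eta$, and $I$ or $\sigma^z_p$ for $p>\eta$. Every $\Gamma_x^\dagger$ maps the vacuum to the same unit vector, so $\braket{\vac|\Gamma_x\Gamma_y^\dagger|\vac}=1$. Hence
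\begin{equation}
b=4^{-n}\sum_{x,y}Q(x,y),\qquad
Q(x,y)=\frac{\Pr(\Gamma_x\text{ and }\Gamma_y\text{ both measured})}{\Pr(\Gamma_x\text{ measured})\Pr(\Gamma_y\text{ measured})}.
\end{equation}

Call the string $x\oplus y$ admissible if it has even weight on the first $\eta$ modes. The supports of $\Gamma_x$ and $\Gamma_y$, of sizes $2l_x$ and $2l_y$, then divide the Majorana indices into four cells of even sizes $2l_{00},2l_{01},2l_{10},2l_{11}$. The sum $k=l_{01}+l_{10}$ is the weight of $x\oplus y$. A set of size $2l$ has $f(l)=(2l-1)!!$ perfect matchings, so
\begin{equation}
Q(x,y)=\frac{f(n)f(l_{00})f(l_{01})f(l_{10})f(l_{11})}{f(l_x)f(n-l_x)f(l_y)f(n-l_y)}.
\end{equation}
Stirling's bounds give $(2l/e)^l\le f(l)\le\sqrt2\,(2l/e)^l$. Thus $Q\ge\tfrac14\exp\{n[h(l_x/n)+h(l_y/n)-h_4]\}$, where $h$ is the binary entropy in nats and $h_4$ is the entropy of the four cell fractions. Using $h_4\le h(k/n)+\ln2$ and $h(p)\ge\ln2-(2p-1)^2$, we obtain
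\begin{equation}
Q(x,y)\ge\frac{2^n}{4}\,e^{-nh(k/n)}\exp\left[-\frac{(2l_x-n)^2+(2l_y-n)^2}{n}\right].
\end{equation}

At fixed $x\oplus y$, each of $x$ and $y$ is uniform. Since $l_x=\eta/2+\sum_{p>\eta}x_p$, each square in the exponent has mean $n-\eta$. By Jensen's inequality, the last factor averages to at least $e^{-2}$. The standard estimate $\binom nk\ge e^{nh(k/n)}/\sqrt{2n}$ and the beta integral give
\begin{equation}
e^{-nh(k/n)}\ge\frac{n+1}{\sqrt{2n}}\int_0^1p^k(1-p)^{n-k}\,dp.
\end{equation}
Summing the integrand over admissible strings yields $[1+(1-2p)^\eta]/2\ge1/2$. Therefore
\begin{equation}
b\ge\frac{n+1}{8e^2\sqrt{2n}}\ge\frac{\sqrt n}{84},
\end{equation}
which proves Eq.~\ref{eq:matchgate}.

\end{document}
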